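# Gabor phase retrieval from random samples: the critical density is 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perturb the points of a lattice of density $\rho$ independently and uniformly in discs of any fixed radius. If $\rho>4$, then almost surely the magnitudes of the Gabor transform on the resulting set determine every $f\in L^2(\mathbb R)$ up to a global phase. If $\rho<4$, then almost surely they do not. The same threshold holds for the Poisson process. In particular, there are separated phase retrieval sets of every density greater than 4. The best previous bound on the uniform density was 12, for sets that are not separated.

## 1. Introduction

Let
$$\mathcal Gf(x,\omega)=\int f(t)e^{-\pi(t-x)^2}e^{-2\pi i\omega t}\,dt .$$
A set $\Lambda\subset\mathbb R^2$ is a *phase retrieval set* if $|\mathcal Gf|$ on $\Lambda$ determines every $f\in L^2(\mathbb R)$ up to a unimodular constant.

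Identify $(x,\omega)$ with $z=x-i\omega$. The Bargmann transform $f\mapsto F$ maps $L^2(\mathbb R)$ unitarily onto the Fock space $\mathcal F$ of entire functions in $L^2(e^{-\pi|z|^2}dA)$, and
$$|\mathcal Gf|=2^{-1/4}e^{-\pi|z|^2/2}|F(z)|,\qquad |F(z)|\le\|F\|e^{\pi|z|^2/2}.$$
So the question is whether $|F|$ on $\Lambda$ determines $F\in\mathcal F$ up to phase.

Write $B(z,r)$ for an open disc and $B_r=B(0,r)$. Let $D^-(X)$ and $D^+(X)$ be the lower and upper Beurling densities of $X$. Let $\underline d(X)$ and $\overline d(X)$ be the lower and upper limits of $\#(X\cap B_r)/\pi r^2$. Then $D^-\le\underline d\le\overline d\le D^+$.

### Previous results

When phases are measured, the critical density is 1, by theorems of Lyubarskii, Seip and Wallstén. Without phases, the best results I know are the following.

- No lattice is a phase retrieval set (Alaifari–Wellershoff [2], Grohs–Liehr [7]).
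- Grohs, Liehr and Rathmair [8] constructed phase retrieval sets, deterministic and random, of every uniform density greater than **12**. These consist of triples of points that merge at a Gaussian rate, so they are not separated.
- De Dios Pont, Greilhuber, Liehr and Taylor [6] proved that separated phase retrieval sets exist, with separation $10^{-7}$. Their theorem also covers higher dimensions and Gaussian windows multiplied by polynomials.
- With four suitable windows instead of one, a lattice of density 2 suffices (Sun–Zhou [11]). This uses 8 magnitudes per unit area.
- The counting function of a phase retrieval set has growth exponent at least 2 (Chen–Lu–Sun [4]). For separated sets, the complement property of [3] combined with [10] gives the necessary condition $D^+\ge2$.

Every set can be moved into a fine lattice by arbitrarily small displacements. Hence no density condition alone is sufficient, and it is natural to seek the critical density for typical sets. In $\mathbb C^N$, $4N-4$ generic measurements suffice [5], and $4N-O(\log N)$ are necessary [9].

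### New results

**Theorem 1.** Let $X=\{x_j\}\subset\mathbb C$ be separated. Let $\xi_j$ be independent random variables with a common bounded, compactly supported density $\varphi$ on $\mathbb C$. Put $\Lambda=\{x_j+\xi_j\}$.

**(a)** If $\underline d(X)>4$, then almost surely $\Lambda$ is a phase retrieval set.

**(b)** If $D^+(X)<4$, then almost surely $\Lambda$ is not a phase retrieval set. More precisely, almost surely $\Lambda\cup E$ fails to be one for every set $E$ with $D^+(X)+8\pi\,\overline d(E)<4$.

In (a), a single realization of $\Lambda$ works for all signals at once.

**Corollary 2.**

1. A lattice of density $\rho$, perturbed as above, is almost surely a phase retrieval set if $\rho>4$, and almost surely is not if $\rho<4$.
2. The same holds for the Poisson process of intensity $\rho$.
3. For every $\rho>4$ there is a separated phase retrieval set with $D^-=D^+=\rho$. There is also a phase retrieval set with separation at least $0.53$.

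I do not decide the endpoint $\rho=4$. Nor do I exclude exceptional, non-random phase retrieval sets of density between 2 and 4.

### The idea

Alaifari, Daubechies, Grohs and Thakur [1, Proposition 1] recover a real band-limited function from unsigned samples as follows. If $|g|=|h|$ on the sampling set, that set splits into zeros of $g-h$ and zeros of $g+h$. The product $(g-h)(g+h)$ vanishes on all of it and has only twice the bandwidth.

In the complex case, write $F=U+iV$ and $G=U-iV$. Then
$$|F|^2-|G|^2=4\operatorname{Im}(U\overline V),\tag{1}$$
which is not holomorphic. Both halves of the idea of [1] can nevertheless be adapted.

For (a), we apply the doubling of bandwidth to the holomorphic products $F_1G_2-G_1F_2$ and $FG'-GF'$. (The Wronskian also drives [11].) We show that $F/G$ is determined, to exponential accuracy, by about 2 complex numbers per unit area. Each sample imposes one real condition, which gives the threshold 4. Random points and a complexity bound are also used in [6]. Our count instead uses Fekete points and conditioning on a subsample, as in sample compression arguments from learning theory.

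For (b), we split $\Lambda$ between $U$ and $V$ along alternating annuli. By (1), a factor need not vanish on its share of the points. It only needs the correct argument there. Each factor can therefore handle density 2, again giving 4.

## 2. Uniqueness above density 4

For pairs $\Phi_i=(F_i,G_i)$ write $\Phi_1\wedge\Phi_2=F_1G_2-G_1F_2$. The Wronskian of $\Phi=(F,G)$ is $W=\Phi\wedge\Phi'$. Call $\Phi$ *balanced* at $z$ if $|F(z)|=|G(z)|$.

### 2.1. Reduction to one scale

Let $R$ be a large integer and $n=R^2$. Since $\underline d(X)>4$, we can fix $\beta>2\pi$ and $0<\gamma<1/10$ such that, for all large $R$,
$$I=\{j:|x_j|<(1-4\gamma)R\}\quad\text{satisfies}\quad |I|\ge(2\beta+5\gamma)n.$$
In this section, constants $C$ depend only on $X,\varphi,\beta,\gamma$.

The points $z_j=(x_j+\xi_j)/R$, $j\in I$, are independent, lie in $B_{1-3\gamma}$, and have densities at most $Cn$. Also
$$\#\{j\in I:|z_j-a|<r\}\le C(1+nr^2)\qquad(a\in\mathbb C,\ r>0).\tag{2}$$

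Let $\mathcal P$ be the set of pairs of entire functions such that

- $|F(z)|,|G(z)|\le e^{\pi n|z|^2/2}$ for all $z$;
- $\max_{|z|\le1}|W|\ge1$;
- $W$ has at most $\beta n$ zeros in $B_1$.

Zeros are always counted with multiplicity. By the theorems of Montel and Hurwitz, $\mathcal P$ is compact under locally uniform convergence.

**Proposition 3.** The probability that some $\Phi\in\mathcal P$ is balanced at all $z_j$, $j\in I$, is $O(1/n)$.

*Proof of Theorem 1(a) from Proposition 3.* Since $\sum R^{-2}<\infty$, almost surely this event occurs for only finitely many $R$. Fix such a realization. Suppose $F,G\in\mathcal F$ have norm at most 1 and $|F|=|G|$ on $\Lambda$.

By Jensen's formula, a nonzero entire function $g$ with $\log|g(z)|\le(A+o(1))|z|^2$ satisfies
$$\liminf_{R\to\infty,\ R\in\mathbb N}R^{-2}\,\#\{\text{zeros of }g\text{ in }B_R\}\le2A.$$
By Cauchy's estimates, $W$ satisfies the growth bound with $A=\pi$. If $W\not\equiv0$, then $(F(R\,\cdot),G(R\,\cdot))\in\mathcal P$ for infinitely many $R$, a contradiction.

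Thus $F=c_1g$ and $G=c_2g$ for some nonzero $g\in\mathcal F$. The same zero count, with $A=\pi/2$, shows that $g$ does not vanish on all of $\Lambda$. Hence $|c_1|=|c_2|$. ∎

The rest of this section proves Proposition 3.

### 2.2. A coarse cover of $\mathcal P$

Let $Z(g)$ be the multiset of zeros of $g$ in $\overline B_4$.

**Lemma 4.** If $\Phi\in\mathcal P$ and $g\in\{G,W\}$, then $|Z(g)|\le Cn$ and
$$g=e^h\prod_{a\in Z(g)}(z-a)\ \text{ on }B_4,\qquad |h|+|h'|\le Cn\ \text{ on }B_3.$$

*Proof.* We have $|g|\le e^{Cn}$ on $B_{20}$. Also $|g(z_*)|\ge e^{-Cn}$ for some $|z_*|\le2$. For $g=G$, this follows from $\max_{|z|\le1}|W|\ge1$ and Cauchy's estimates. Jensen's formula at $z_*$ now bounds $|Z(g)|$.

The quotient $g/\prod(z-a)$ has modulus at most $e^{Cn}$ on $|z|=5$, hence in $B_5$. It has no zeros in $B_4$ and has modulus at least $e^{-Cn}$ at $z_*$. Apply the Borel–Carathéodory inequality to its logarithm $h$, normalized by $|\operatorname{Im}h(z_*)|\le\pi$. ∎

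Put $\sigma=n^{-6}$ and $\tau=n^{-4}$.

**Lemma 5.** Let $\varepsilon>0$. For large $n$, $\mathcal P$ is covered by at most $\exp(C_\varepsilon n\log n)$ compact classes $\mathcal C\subset\mathcal P$. Each has a member $\Phi_0$ with the following properties. Put
$$\Omega=\{z\in B_2:\operatorname{dist}(z,Z(G_0)\cup Z(W_0))\ge\sigma\}.$$
Then for all $\Phi_1,\Phi_2\in\mathcal C$,
$$\Big|\frac{G_1}{G_0}-1\Big|\le\frac1{10},\qquad \Big|\frac{W_1}{W_0}-1\Big|\le\frac1{10},\qquad\Big|\frac{G_1'}{G_1}\Big|\le n^8\qquad\text{on }\Omega,\tag{3}$$
$$\int_{B_2}\log^+\Big|\frac{\Phi_1\wedge\Phi_2}{W_0}\Big|\,dA\le\varepsilon n.\tag{4}$$

*Proof.* We attach a finite record to each $\Phi$, group together pairs with equal records, and choose any $\Phi_0$ in each group.

For $g=G$ and $g=W$, record the number $|Z(g)|$, each point of $Z(g)$ to accuracy $\sigma/n^2$, and $h$ to uniform accuracy $1/n$ on $B_2$. The last item requires $O(\log n)$ Taylor coefficients, each to accuracy $n^{-C}$. There are at most $e^{Cn\log n}$ such records. For pairs with equal records, Lemma 4 shows that $G_1/G_0$ and $W_1/W_0$ are $1+O(1/n)$ on $\Omega$, and that $|G_1'/G_1|\le Cn/\sigma$ there. This proves (3).

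To obtain (4), we extend the record. Let $f=F/G$, so that $f'=-W/G^2$, and put
$$\psi=|f''/f'|=|W'/W-2G'/G|.$$
Lemma 4 gives $\int_{B_3}\psi\,dA\le Cn$. Cover $B_2$ by $O(s^{-2})$ grid squares $Q\subset B_3$ of a small fixed side $s$. For $z,\zeta\in Q$, let $L(z,\zeta)$ be the integral of $\psi$ along the segment $[z,\zeta]$. When it is finite, $|f'|\le|f'(z)|e^{L(z,\zeta)}$ on the segment, so
$$|f(z)-f(\zeta)|\le|f'(z)|e^{L(z,\zeta)}.$$
Moreover,
$$s^{-2}\int_Q\int_QL\,dA\,dA\le Cs\int_Q\psi\,dA.$$
To see this, parametrize the segment by $tz+(1-t)\zeta$. Integrate first in $z$ when $t\ge\frac12$, and first in $\zeta$ otherwise.

The $\sigma$-neighbourhood of $Z(G)\cup Z(W)$ has area $O(n\sigma^2)$. By Markov's inequality, we can choose $\zeta_Q\in Q$ outside it, depending on $\Phi$, with
$$\int_QL(z,\zeta_Q)\,dA(z)\le Cs\int_Q\psi\,dA .$$
Put $L_\Phi(z)=L(z,\zeta_Q)$ on $Q$. Then $\int_{B_2}L_\Phi\,dA\le Csn$.

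By Lemma 4 there is a constant $C_0$ such that $|f(\zeta_Q)|\le n^{C_0n}$, and $|f_0'|\ge n^{-C_0n}$ on $\Omega$. Add to the record, for each $Q$, the cell containing $f(\zeta_Q)$ in a grid with cells of diameter $n^{-C_0n}$. There are now at most $\exp(Cs^{-2}n\log n)$ records.

If $\Phi_0,\Phi_1,\Phi_2$ have equal records, then by (3), almost everywhere on $\Omega$,
$$|f_1-f_2|\le|f_1'|e^{L_{\Phi_1}}+|f_2'|e^{L_{\Phi_2}}+|f_0'|\le C|f_0'|e^{L_{\Phi_1}+L_{\Phi_2}}.$$
Since $\Phi_1\wedge\Phi_2=G_1G_2(f_1-f_2)$, the part of the integral (4) over $\Omega$ is at most $C+Csn$.

By Lemma 4, the integrand in (4) has $L^2(B_2)$ norm at most $Cn$. The set $B_2\setminus\Omega$ has area $O(n\sigma^2)$, so it contributes $o(1)$. Taking $s$ small proves (4).

Finally, replace each group by its closure. This preserves (3), and it preserves (4) by Fatou's lemma. ∎

### 2.3. Approximation by a space of dimension $(\beta+\gamma)n$

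Let $\kappa\in(0,\gamma)$ be a small constant, to be fixed last. Apply Lemma 5 with $\varepsilon=\kappa^3$, and fix a class $\mathcal C$. Put
$$M=e^{\kappa n},\qquad\eta=e^{-\gamma^2n}.$$
Write $A\lesssim B$ if $A\le e^{C\kappa n}B$ for all $n\ge n_0(\kappa)$, **with $C$ independent of $\kappa$**. This notation absorbs fixed powers of $n$ and $M$.

Write $W_0=e^{h_0}\prod(z-a)$ as in Lemma 4, and define
$$\omega_r(z)=|e^{h_0(z)}|\prod_{a\in Z(W_0)}\max(|z-a|,r),\qquad\omega=\omega_\kappa.$$
On $B_2$ we have $\omega\ge|W_0|$ and $\omega\ge e^{-C_\kappa n}$.

The mean of $\log|W_0|$ over $B(z,\kappa)$ is at most $\log\omega(z)$. So subharmonicity and (4) give
$$|\Phi_1\wedge\Phi_2|\le M\omega\quad\text{on }\overline B_1,\qquad\Phi_1,\Phi_2\in\mathcal C.\tag{5}$$

Call $z$ *regular* if $\omega(z)\le M\omega_\tau(z)$. By (2),
$$\sum_{j\in I}\log\frac{\omega(z_j)}{\omega_\tau(z_j)}=\sum_{a\in Z(W_0)}\int_\tau^\kappa\#\{j:|z_j-a|<r\}\,\frac{dr}r\le Cn(\log n+n\kappa^2).$$
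Each irregular point contributes more than $\kappa n$ to this sum of nonnegative terms. Hence, if $\kappa$ is small and $n$ is large,
$$\text{at most }\gamma n\text{ of the points }z_j\text{ are irregular.}\tag{6}$$

On a circle $|z|=t$ we have
$$\log\frac{\omega}{|W_0|}\le\sum_{a\in Z(W_0)}\log^+\frac{\kappa}{|t-|a||}.$$
The integral of the right side in $t$ is at most $C\kappa n$. So we can fix $t\in[1-\gamma,1]$ with $\omega\lesssim|W_0|$ on $|z|=t$.

Let $P$ be the monic polynomial whose zeros are those of $W_0$ in $B_t$. Put
$$N=\deg P+\lceil\gamma n\rceil\le(\beta+\gamma)n+1,\qquad \mathcal V=\{pW_0/P:\deg p<N\},\qquad K=\overline B_{1-2\gamma}.$$

**Lemma 6.** For all $\Phi_1,\Phi_2\in\mathcal C$ there is $v\in\mathcal V$ with $|\Phi_1\wedge\Phi_2-v|\lesssim\eta\,\omega$ on $K$.

*Proof.* Let $g=(\Phi_1\wedge\Phi_2)/W_0$. By (5), $|g|\lesssim1$ on $|z|=t$. Inside this circle, $g$ is the sum of its principal parts and the Cauchy integral of its boundary values. The principal parts sum to $p_1/P$ with $\deg p_1<\deg P$.

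Keep the first $\lceil\gamma n\rceil$ Taylor terms of the Cauchy integral. Since $(1-2\gamma)/t\le1-\gamma$, the error on $K$ is $\lesssim(1-\gamma)^{\gamma n}\le\eta$. Now multiply by $W_0$. ∎

### 2.4. Test points and cells

Samples very close to zeros of $W_0$ need separate treatment. We will condition on them and use them as test points.

Fix $T\subset I$ and positions $z_j\in B_{1-3\gamma}$, $j\in T$. Assume that these points are regular, $n^{-2}$-separated, and at distance less than $\tau$ from $Z(W_0)$. Put
$$K_T=K\setminus\bigcup_{j\in T}B(z_j,2\tau).$$

**Lemma 7.** We have $|T|\le N$. There is a set $Y$, consisting of the $z_j$ ($j\in T$) and $N-|T|$ points of $K_T$, such that for $\Phi_1,\Phi_2\in\mathcal C$,
$$|\Phi_1\wedge\Phi_2|\le\eta\,\omega\ \text{ on }Y\quad\Longrightarrow\quad|\Phi_1\wedge\Phi_2|\lesssim\eta\,\omega\ \text{ on }K_T.$$

*Proof.* For $j\in T$, let $Z_j$ be the multiset of zeros of $W_0$ in $B(z_j,\tau)$, and pick $a_j\in Z_j$. The $Z_j$ are disjoint and lie in $B_t$. Hence
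$$v_j(z)=W_0(z)\prod_{a\in Z_j}\frac{\tau}{z-a}\prod_{i\in T\setminus\{j\}}\frac{z-z_i}{z-a_i}$$
belongs to $\mathcal V$. It vanishes at $z_i$ for $i\in T\setminus\{j\}$.

At $z_j$, every factor of the last product is $1+O(n^{-2})$. So
$$|v_j(z_j)|\ge\tfrac12\omega_\tau(z_j)\ge\omega(z_j)/(2M).$$
On $K_T$, the first product has modulus at most 1. The factors of the second have modulus at most 2, and all but at most one are $1+O(n^{-2})$. So $|v_j|\le3\omega$ on $K_T$.

It follows that $\mathcal V_0=\{v\in\mathcal V:v(z_j)=0\text{ for }j\in T\}$ has dimension $q=N-|T|$. Take a basis $b_1,\dots,b_q$ of $\mathcal V_0$. Choose $y_1,\dots,y_q\in K_T$ maximizing $|\det(b_l(y_i)/\omega(y_i))|$. The maximum is positive because $K_T$ has interior. By Cramer's rule,
$$\sup_{K_T}\frac{|v|}{\omega}\le\sum_{i=1}^q\frac{|v(y_i)|}{\omega(y_i)}\qquad(v\in\mathcal V_0).$$
Let $Y=\{z_j\}_{j\in T}\cup\{y_i\}$. For $v\in\mathcal V$, apply this inequality to $v-\sum_{j\in T}v(z_j)v_j/v_j(z_j)$. We obtain
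$$\sup_{K_T}|v|/\omega\lesssim\max_Y|v|/\omega .$$
Lemma 6 finishes the proof. ∎

**Lemma 8.** The members of $\mathcal C$ that are balanced at all $z_j$, $j\in T$, can be partitioned into at most $(e^{C\kappa n}/\eta)^{2N-|T|}$ cells so that any two members of one cell satisfy
$$|\Phi_1\wedge\Phi_2|\lesssim\eta\,\omega\quad\text{on }K_T.\tag{7}$$

*Proof.* Fix $y\in Y$. The vectors $\Phi(y)$ have norm at most $e^{Cn}$. Those of norm at most $e^{-n^2}$ form one group, in which all wedge products are at most $\eta\,\omega(y)$ in modulus.

Divide the rest into $O(n^2)$ groups, according to which coordinate is larger in modulus and which dyadic interval $[u,2u)$ contains that modulus. Let $w$ be the ratio of the other coordinate to the larger one. Within a group,
$$u^2|w_1-w_2|\le|\Phi_1(y)\wedge\Phi_2(y)|\le4u^2|w_1-w_2|.$$
By (5), the ratios lie in a set of diameter at most $M\omega(y)/u^2$. Cut this set into at most $C(M/\eta)^2$ pieces of diameter at most $\eta\,\omega(y)/(4u^2)$. If $y=z_j$ with $j\in T$, the ratios lie on the unit circle, so $CM/\eta$ pieces suffice.

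Take the common refinement over $y\in Y$ and apply Lemma 7. The total exponent is $|T|+2(N-|T|)=2N-|T|$. ∎

### 2.5. Every other sample lies in a small set

**Lemma 9.** Let $\kappa$ be small. For each cell there is a Borel set $\mathcal N$ of area $\lesssim\eta$ that contains every regular point $z_*\in B_{1-3\gamma}$ such that

- $\operatorname{dist}(z_*,Z(W_0))\ge\tau$;
- $|z_*-z_j|\ge n^{-2}$ for all $j\in T$;
- some member of the cell is balanced at $z_*$.

*Proof.* Fix one member $\Phi_1$ of the cell. Let $z_*$ be as stated, and let $\Phi_2$ be a member balanced at $z_*$.

*Step 1: comparison on a small circle.* Consider circles centred at $z_*$. Each point of $Z(G_0)\cup Z(W_0)$ is within $\sigma$ of such a circle only for an interval of radii of length $2\sigma$. So one of them, $\Gamma$, has radius at most $Cn\sigma=C\tau/n$ and lies in $\Omega$. It also lies in $K_T$.

From $z_*$ to $\Gamma$, each factor of $|W_0|$ and of $\omega$ changes by a factor $1+O(1/n)$. Since $z_*$ is regular and $|W_0(z_*)|=\omega_\tau(z_*)$, we get $\omega\lesssim|W_0|$ on $\Gamma$.

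By (3) and the maximum principle, $|W_1/W_0-1|\le\frac1{10}$ inside $\Gamma$. Thus $W_1$ has no zeros there, and $|W_1(z_*)|\ge e^{-C_\kappa n}$.

*Step 2: a pointwise inequality.* On and inside $\Gamma$,
$$\Phi_2=A_0\Phi_1+A_1\Phi_1',\qquad A_0=\frac{\Phi_2\wedge\Phi_1'}{W_1},\qquad A_1=\frac{\Phi_1\wedge\Phi_2}{W_1},$$
with $A_0,A_1$ holomorphic. By (7) and Step 1, $|A_1|\lesssim\eta$ on $\Gamma$. This bound is exponentially small when $\kappa$ is small. Since $A_0=G_2/G_1-A_1G_1'/G_1$, (3) gives $|A_0-1|\le\frac12$ on $\Gamma$. Both bounds hold at $z_*$ by the maximum principle.

Hence $\Phi_1(z_*)+b\,\Phi_1'(z_*)$ has coordinates of equal modulus for some $b$ with $|b|\le\eta':=e^{C\kappa n}\eta<1$. With $H=|F_1|^2-|G_1|^2$, this says
$$H+2\operatorname{Re}(b\,\partial H)+|b|^2\,\partial\bar\partial H=0\quad\text{at }z_*.$$
Therefore, at $z_*$,
$$|H|\le\Xi(H):=2\eta'|\partial H|+\eta'^2|\partial\bar\partial H|.$$
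The identity $|W_1|^2=|\partial H|^2-H\,\partial\bar\partial H$, the bound $|H|\le e^{Cn}$ and Step 1 show that $\Xi(H)(z_*)\ge e^{-C_\kappa n}$.

*Step 3: the area.* Define $\widetilde H$ like $H$, using the Taylor polynomials of $F_1,G_1$ of degree $n^2$. Cauchy's estimates on $B_{20}$ give $\|H-\widetilde H\|_{C^2(B_1)}\le e^{-n^2}$. By Step 2, $z_*$ therefore lies in
$$\mathcal N=\{z\in B_1:|\widetilde H|<2\,\Xi(\widetilde H)\},$$
a set that depends only on $\Phi_1$.

At each point of $\mathcal N$ we have $|\widetilde H|<8\eta'^{\,l}|\partial_e^l\widetilde H|$ for some $l\in\{1,2\}$ and some coordinate direction $e$. On the line through that point in direction $e$, $\widetilde H$ is then a nonzero polynomial $p$ of degree $d\le2n^2$. At distance $\delta$ from its complex roots, $|p^{(l)}/p|\le(d/\delta)^l$. So the point is within $8d\eta'$ of a root. By Fubini's theorem, $\mathcal N$ has area at most $Cn^4\eta'\lesssim\eta$. ∎

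### 2.6. Proof of Proposition 3

The probability that two of the $z_j$ are closer than $n^{-2}$ is at most $Cn^2\cdot n\cdot n^{-4}=O(1/n)$.

For a class $\mathcal C$ and disjoint sets $T,S\subset I$, let $\mathcal B(\mathcal C,T,S)$ be the event that

- the $z_j$ are $n^{-2}$-separated;
- $T\cup S$ indexes the regular points, and $T$ indexes those among them at distance less than $\tau$ from $Z(W_0)$;
- some member of $\mathcal C$ is balanced at all $z_j$.

This event is Borel because $\mathcal C$ is compact. By (6), it is empty unless
$$|T|+|S|\ge(2\beta+4\gamma)n\ge2N+\gamma n.$$

Condition on $(z_j)_{j\in T}$, and form the cells of Lemma 8. On the event, all $z_j$ with $j\in S$ lie in the set $\mathcal N$ of a single cell. These points are independent and have densities at most $Cn$. Hence
$$\mathbb P\big(\mathcal B(\mathcal C,T,S)\big)\le(e^{C\kappa n}/\eta)^{2N-|T|}\,(e^{C\kappa n}\eta)^{|S|}\le e^{C'\kappa n^2}\eta^{\gamma n}=e^{(C'\kappa-\gamma^3)n^2}.$$
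The constant $C'$ does not depend on $\kappa$. Fix $\kappa$ small enough for (6) and Lemma 9, and so that $C'\kappa\le\gamma^3/2$. There are only $\exp(C_\kappa n\log n)$ triples $(\mathcal C,T,S)$, so a union bound completes the proof. ∎

## 3. Non-uniqueness below density 4

Let $\mathcal H$ be the Fock space for the measure $\pi^{-1}e^{-|w|^2}dA$, with orthonormal basis $e_l=w^l/\sqrt{l!}$. We use the Seip–Wallstén interpolation theorem in its dual form.

**Theorem A** ([10]). If $\Gamma$ is separated and $D^+(\Gamma)<1/\pi$, there is $c_0>0$ such that
$$\Big\|\sum_{\lambda\in\Gamma}c_\lambda e^{w\bar\lambda-|\lambda|^2/2}\Big\|_{\mathcal H}\ge c_0\|c\|_2$$
for all finitely supported complex sequences $c$.

The main step is the following rescaled statement.

**Proposition 10.** Let $\Lambda$ be as in Theorem 1, with $D^+(X)<2/\pi$. Almost surely there are linearly independent entire functions $U,V$ and a set $\Lambda_0$ with $\overline d(\Lambda_0)=0$ such that
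$$\log|U(w)|,\ \log|V(w)|\le(\tfrac14+o(1))|w|^2,\qquad \operatorname{Im}(U\overline V)=0\ \text{ on }\Lambda\setminus\Lambda_0.$$

*Proof of Theorem 1(b) from Proposition 10.* For each rational $a>D^+(X)/2$, apply the proposition to $\sqrt{\pi a}\,\Lambda$ and scale back. This gives $U,V$ with $\log|U|,\log|V|\le(\pi a/4+o(1))|z|^2$.

Given $E$, let $\nu(s)$ count the nonzero points of $E\cup\Lambda_0$ in $B_s$, and put
$$Q(z)=z\prod_{0\ne\lambda\in E\cup\Lambda_0}(1-z^4/\lambda^4).$$
For $|z|=r$,
$$\log|Q(z)|\le\log r+\int_0^\infty\frac{4r^4\,\nu(s)}{s(s^4+r^4)}\,ds\le(\pi^2\,\overline d(E)+o(1))r^2.$$
The hypothesis on $E$ lets us choose $a$ with $\pi a/4+\pi^2\overline d(E)<\pi/2$. Then $Q(U+iV)$ and $Q(U-iV)$ are linearly independent members of $\mathcal F$. By (1), they have equal moduli on $\Lambda\cup E$. ∎

### 3.1. Annuli

Put
$$m_k=(2\lfloor k/2\rfloor)^3,\qquad d_k=\sum_{i<k}m_i\sim k^4/4,\qquad g_k=k^{5/2}.$$
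Note that $m_{2i}=m_{2i+1}$. For large $k$ define
$$\mathcal A_k=\{w:d_k+2g_k\le|w|^2\le d_{k+1}-2g_k\},\qquad\mathcal E_k=\operatorname{span}\{e_l:d_k+g_k\le l\le d_{k+1}-g_k\}.$$

Let $b_k=d_k$ for even $k$, and $b_k=d_{k+1}$ for odd $k$. For $\lambda\in\mathcal A_k$, define the unit vector
$$u_\lambda=e^{ib_k\arg\lambda}e^{w\bar\lambda-|\lambda|^2/2}=\sum_l\sqrt{\pi_l(|\lambda|^2)}\;e^{-i(l-b_k)\arg\lambda}e_l,\tag{8}$$
where $\pi_l(t)=e^{-t}t^l/l!$ are the Poisson weights. Thus
$$\langle p,u_\lambda\rangle=e^{-ib_k\arg\lambda}\,p(\lambda)\,e^{-|\lambda|^2/2}.$$
A Poisson variable of mean $t$ deviates from $t$ by at least $g$ with probability at most $2e^{-g^2/(2t+2g)}$. Hence, for some $c>0$ and all large $k$,
$$\operatorname{dist}(u_\lambda,\mathcal E_k)\le e^{-ck}\qquad(\lambda\in\mathcal A_k).\tag{9}$$

Call a finite family of points in $\mathcal A_k$ *good* if
$$\Big\|\sum c_\lambda u_\lambda\Big\|\ge k^{-4}\|c\|_2\quad\text{for all real vectors }c.$$
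The restriction to real coefficients is what gains a factor 2 over Theorem A.

### 3.2. Almost all samples belong to good families

**Lemma 11.** Almost surely there are good families $\Lambda_k\subset\Lambda\cap\mathcal A_k$ with $|\Lambda_k|\le Ck^3$ and $\overline d(\Lambda\setminus\bigcup_k\Lambda_k)=0$.

*Proof.* Write $\lambda_j=x_j+\xi_j$ and $I_k=\{j:d_k\le|x_j|^2<d_{k+1}\}$. Then $|I_k|\le Ck^3$. Let $Y_k$ be the least number of points that must be deleted from $(\lambda_j)_{j\in I_k}$ to leave a good family in $\mathcal A_k$.

Moving one point changes $Y_k$ by at most 1. So $\operatorname{Var}Y_k\le Ck^3$ by the Efron–Stein inequality. By Chebyshev's inequality and Borel–Cantelli, almost surely $|Y_k-\mathbb EY_k|\le k^{5/2}$ for large $k$. Since $d_k\sim k^4/4$, it suffices to prove $\mathbb EY_k=o(k^3)$.

*Step 1: extracting independent phases.* Let $\theta_j$ be uniform on $[0,2\pi]$, independent of each other and of $\Lambda$. For $j\in I_k$, put
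$$\lambda_j'=\lambda_j\exp\Big(\frac{i\theta_j}{|\lambda_j|^2-b_k}\Big)\ \text{ if }\lambda_j\in\mathcal A_k,\qquad\lambda_j'=\lambda_j\ \text{ otherwise.}$$
For fixed $\theta_j$, this map rotates each circle about the origin, so it preserves area. On $\mathcal A_k$ we have $\big||\lambda|^2-b_k\big|\ge2g_k$, so the map moves points by at most $Ck^{-1/2}$.

Approximate $\varphi$ in $L^1$ by continuous compactly supported functions. This shows that the laws of $\lambda_j$ and $\lambda_j'$ are at total variation distance $o(1)$, uniformly in $j\in I_k$. Let $Y_k'$ be the analogue of $Y_k$ for the points $\lambda_j'$. Coupling coordinate by coordinate gives
$$\mathbb EY_k=\mathbb EY_k'+o(k^3).$$

By (8) and the identity $\sum_l\pi_l(t)(l-t)^2=t$, for $\lambda_j\in\mathcal A_k$ we also have
$$\|u_{\lambda_j'}-e^{-i\theta_j}u_{\lambda_j}\|\le\frac{2\pi|\lambda_j|}{\big||\lambda_j|^2-b_k\big|}\le Ck^{-1/2}.\tag{10}$$

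*Step 2: splitting.* Fix $\delta>0$. Let $\Lambda^\delta$ consist of the points of $\Lambda$ at distance at least $\delta$ from all others. It is separated, and $D^+(\Lambda^\delta)<2/\pi$.

Divide its points as evenly as possible within each square of a sufficiently coarse grid. This splits $\Lambda^\delta$ into two sets with $D^+<1/\pi$. Theorem A holds for both, with a constant $c_0$ that depends on $\Lambda$ and $\delta$ but not on $k$.

Let $J=\{j\in I_k:\lambda_j\in\mathcal A_k\cap\Lambda^\delta\}$, with induced splitting $J=J_1\cup J_2$, and put $m=|J|$. Only $O(g_k)$ indices $j\in I_k$ can have $\lambda_j\notin\mathcal A_k$. Also $\mathbb P(\lambda_j\notin\Lambda^\delta)\le C\delta^2$. Hence
$$\mathbb E|I_k\setminus J|\le C\delta^2k^3+o(k^3).\tag{11}$$

*Step 3: a determinant bound.* Condition on $\Lambda$. Regard $\mathcal H$ as a real Hilbert space. Define $\mathsf T,\mathsf T':\mathbb R^J\to\mathcal H$ by
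$$\mathsf Tc=\sum_jc_je^{-i\theta_j}u_{\lambda_j},\qquad\mathsf T'c=\sum_jc_ju_{\lambda_j'}.$$
Let $s_1,\dots,s_m$ be the singular values of $\mathsf T$, so that $\sum s_i^2=m$.

Let a bar denote conjugation of the coefficients in the basis $(e_l)$. The real Gram matrix of vectors $v_j$ equals the complex Gram matrix of the vectors $(v_j,\bar v_j)/\sqrt2\in\mathcal H\oplus\mathcal H$. Therefore
$$\prod_is_i=2^{-m/2}\Big\|\bigwedge_{j\in J}\big(u_{\lambda_j},\ e^{2i\theta_j}\bar u_{\lambda_j}\big)\Big\|.$$
If $\zeta$ is uniform on the unit circle and $v,v'$ are vectors, subharmonicity gives
$$\mathbb E\log\|v+\zeta v'\|\ge\max(\log\|v\|,\log\|v'\|).$$
Apply this to one variable at a time. Keep $(u_{\lambda_j},0)$ for $j\in J_1$, and $(0,\bar u_{\lambda_j})$ for $j\in J_2$. These two families are orthogonal to each other, so Theorem A gives
$$\mathbb E_\theta\sum_i\log s_i\ge m\log(c_0/\sqrt2).$$
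Since $\sum\log^+s_i\le\sum s_i^2=m$, it follows that
$$\mathbb E_\theta\,\#\{i:s_i<2k^{-1/4}\}\le C(c_0)\,m/\log k.$$

By (10), $\|\mathsf T-\mathsf T'\|_{HS}^2\le Cm/k$. So at most $Cmk^{-1/2}$ singular values of $\mathsf T-\mathsf T'$ exceed $k^{-1/4}$. Let $m'$ be the number of singular values of $\mathsf T'$ that are at least $k^{-1/4}$. Weyl's inequalities give
$$\mathbb E_\theta(m-m')\le C(c_0)\,k^3/\log k.\tag{12}$$

*Step 4: selecting points.* Let $\Pi$ be the orthogonal projection onto the span of the top $m'$ left singular vectors of $\mathsf T'$. Choose a set $J'$ of $m'$ columns of $\Pi\mathsf T'$ spanning maximal volume. By Cramer's rule, $\Pi\mathsf T'=\Pi\mathsf T'_{J'}\mathsf B$, where all entries of $\mathsf B$ have modulus at most 1. In particular $\|\mathsf B\|\le m$.

So the least singular value of $\mathsf T'_{J'}$ is at least $k^{-1/4}/m\ge k^{-4}$ for large $k$. Thus $(\lambda_j')_{j\in J'}$ is good, and
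$$Y_k'\le|I_k\setminus J|+(m-m').$$
By (12) and bounded convergence, $\mathbb E(m-m')=o(k^3)$. With (11), this gives $\limsup k^{-3}\,\mathbb EY_k\le C\delta^2$. Let $\delta\to0$. ∎

### 3.3. Proof of Proposition 10

Fix families $\Lambda_k$ as in Lemma 11, and a large even integer $k_0$. Constants below do not depend on $k_0$.

Let $\mathbb B$ be the set of sequences $p=(p_k)_{k\ge k_0}$ with $p_k\in\mathcal E_k$ and $\|p_k\|\le1$. It is complete in the metric $\sup_k\|p_k-\tilde p_k\|$. For $p\in\mathbb B$ put
$$P_k=\frac{e_{d_k}+p_k+e_{d_{k+1}}}{e_{d_k}},\qquad U=\prod_{\substack{k\ge k_0\\k\text{ even}}}P_k,\qquad V=\prod_{\substack{k\ge k_0\\k\text{ odd}}}P_k.$$
Each $P_k$ is a polynomial of degree $m_k$ with $P_k(0)=1$.

*Step 1: a factor away from its annulus.* We have $|e_{l+1}/e_l|^2=|w|^2/(l+1)$. Multiplying these ratios gives
$$\Big|\frac{e_{d+h}}{e_d}\Big|^2\le e^{-h^2/(2d+2h)}\quad(|w|^2\le d),$$
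$$\Big|\frac{e_{d-h}}{e_d}\Big|^2\le e^{-h(h-1)/(2d)}\Big(\frac d{|w|^2}\Big)^{h}\quad(|w|^2\ge d).$$
Define $r_i(w)$ by
$$P_i=1+r_i\ \text{ for }|w|^2\le d_i,\qquad P_i=\frac{e_{d_{i+1}}}{e_{d_i}}(1+r_i)\ \text{ for }|w|^2\ge d_{i+1}.$$
Every term of $r_i$ involves a degree shift $h$ with $g_i\le h\le m_i$, and $g_i^2/d_{i+1}\sim4i$. By Cauchy–Schwarz, for some $c>0$,
$$|r_i(w)|\le e^{-ci}\ \text{ for }|w|^2\le d_i,\qquad|r_i(w)|\le e^{-ci}\Big(\frac{d_{i+1}}{|w|^2}\Big)^5\ \text{ for }|w|^2\ge d_{i+1}.\tag{13}$$
The same quantities bound the Lipschitz constant of the affine map $p_i\mapsto r_i(w)$.

*Step 2: convergence, independence and growth.* By (13), both products converge locally uniformly, and $U(0)=V(0)=1$. All zeros of $P_{k_0}$ lie in $|w|^2<d_{k_0+1}$, where $V$ has none. So $U$ and $V$ are linearly independent.

For $t=|w|^2>d_k$ we have $|P_k(w)|\le(2+\sqrt{m_k})(t/d_k)^{m_k/2}$. Since $m_k\sim(d_k-d_{k-2})/2$,
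$$\log|U(w)|\le o(t)+\frac12\sum_{\substack{k\ge k_0\text{ even}\\ d_k<t}}m_k\log\frac t{d_k}\le o(t)+\frac14\int_0^t\log\frac ts\,ds=\Big(\frac14+o(1)\Big)t.$$
The same bound holds for $V$.

*Step 3: the equations.* For $\lambda\in\Lambda_k$ with $k\ge k_0$, put
$$\Theta_\lambda(p)=\prod_{\substack{i\ne k\\ i-k\text{ even}}}(1+r_i(\lambda))\prod_{i-k\text{ odd}}\overline{(1+r_i(\lambda))},$$
where $i$ runs over integers $i\ge k_0$. By (13),
$$\sum_{i\ne k}|r_i(\lambda)|\le\sum_{i>k}e^{-ci}+C\sum_{i<k}e^{-ci}(i/k)^{20}\le Ck^{-20}.$$
Thus $|\Theta_\lambda-1|\le Ck^{-20}$ on $\mathbb B$. In the same way, $\Theta_\lambda$ has Lipschitz constant at most $Ck^{-20}$.

The quotient $e_{d_{i+1}}/e_{d_i}$ is a positive multiple of $w^{m_i}$. Because $m_{2i}=m_{2i+1}$, the arguments of these monomials cancel in pairs in $U\overline V$.

- If $k$ is even, all the monomials with $i<k$ are paired. So $U(\lambda)\overline{V(\lambda)}$ is a positive multiple of $P_k(\lambda)\Theta_\lambda$.
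- If $k$ is odd, only $i=k-1$ is unpaired. So $V(\lambda)\overline{U(\lambda)}$ is a positive multiple of $\bar\lambda^{m_k}P_k(\lambda)\Theta_\lambda$.

By the definition of $b_k$, in both cases $\operatorname{Im}(U\overline V)(\lambda)=0$ is equivalent to
$$\operatorname{Im}\big[\langle e_{d_k}+p_k+e_{d_{k+1}},u_\lambda\rangle\,\Theta_\lambda(p)\big]=0.$$
Write these equations as $\mathsf L_kp_k+\mathsf N_k(p)=0$ in $\mathbb R^{\Lambda_k}$, where
$$(\mathsf L_kp_k)_\lambda=\operatorname{Im}\langle p_k,u_\lambda\rangle,$$
$$\mathsf N_k(p)_\lambda=\operatorname{Im}\big[\langle e_{d_k}+e_{d_{k+1}},u_\lambda\rangle\Theta_\lambda+\langle p_k,u_\lambda\rangle(\Theta_\lambda-1)\big].$$
The vectors $e_{d_k}$ and $e_{d_{k+1}}$ are orthogonal to $\mathcal E_k$. So by (9), each coordinate of $\mathsf N_k$ has modulus and Lipschitz constant at most $Ck^{-20}$ on $\mathbb B$.

*Step 4: solving the equations.* The adjoint of the real-linear map $\mathsf L_k:\mathcal E_k\to\mathbb R^{\Lambda_k}$ sends $c$ to the projection of $i\sum c_\lambda u_\lambda$ onto $\mathcal E_k$. By goodness, (9) and $|\Lambda_k|\le Ck^3$, this projection has norm at least $\frac12k^{-4}\|c\|_2$.

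Hence $\mathsf L_k$ has a real-linear right inverse $\mathsf R_k$ with
$$\|\mathsf R_ky\|\le2k^4\|y\|_2\le k^6\|y\|_\infty .$$
For large $k_0$, the map $p\mapsto(-\mathsf R_k\mathsf N_k(p))_{k\ge k_0}$ sends $\mathbb B$ into itself and has Lipschitz constant at most $Ck_0^{-14}<1$. Its fixed point solves all the equations.

Taking $\Lambda_0=\Lambda\setminus\bigcup_{k\ge k_0}\Lambda_k$ completes the proof. ∎

## 4. Proof of Corollary 2

Part 1 is Theorem 1 with $X$ a lattice.

For part 3, perturb a lattice of density $\rho>4$ in discs of radius less than half its minimal distance. This preserves separatedness and both Beurling densities. The hexagonal lattice of minimal distance $0.535$ has density $2/(\sqrt3\cdot0.535^2)>4.03$. Perturbing it in discs of radius $0.002$ leaves separation greater than $0.53$.

For part 2, first note that failure of phase retrieval is a Borel condition on the sequence of sampling points. It is the union over $q\in\mathbb N$ of the conditions that some $F,G$ in the unit ball of $\mathcal F$ have equal sampled moduli and satisfy
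$$\max_{|z|\le1}\big||F|^2-|G|^2\big|\ge1/q .$$
Each of these conditions is closed, by Montel's theorem.

Let $X$ be a Poisson process of intensity $\rho$, and perturb its points independently and uniformly in unit discs. The result $\Lambda$ is again a Poisson process of intensity $\rho$. Let $X^\delta$ consist of the points of $X$ with no other point within distance $\delta$. It is separated. By the ergodic theorem, almost surely
$$\underline d(X^\delta)=\overline d(X^\delta)=\rho e^{-\pi\rho\delta^2}.$$

If $\rho>4$, choose $\delta$ so that this number exceeds 4. Condition on $X$ and apply Theorem 1(a) to $X^\delta$. Then $\Lambda$ almost surely contains a phase retrieval set.

If $\rho<4$, choose $\rho'\in(\rho,4)$ and tile the plane by squares of side $L$. Let $X'$ consist of the points of $X^\delta$ lying in squares that contain at most $\rho'L^2$ points of $X$. Then $D^+(X')\le\rho'$. Let $N_L$ be a Poisson variable of mean $\rho L^2$. Almost surely,
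$$\overline d(X\setminus X')\le\rho\big(1-e^{-\pi\rho\delta^2}\big)+L^{-2}\,\mathbb E\big[N_L\mathbf 1_{\{N_L>\rho'L^2\}}\big].$$
For small $\delta$ and large $L$, this is less than $(4-\rho')/(8\pi)$. Condition on $X$ and apply Theorem 1(b) to $X'$, with $E$ the perturbed copy of $X\setminus X'$. ∎
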